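\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{geometry}
\usepackage{tikz}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\bg}{{\bm{\beta}/\bm{\gamma}}}
\newcommand{\bl}{\mathsf{b}}
\newcommand{\rd}{\mathsf{r}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\coinv}{coinv}

\newcommand{\fourbeads}[5]{%
\begin{tikzpicture}[scale=0.85,baseline=0pt]
\draw[dashed] (-0.2,0)--(3.2,0);
\foreach \i in {0,1,2,3} {\fill (\i,0) circle (3pt);}
\node[anchor=base] at (0,0.3) {$#1$}; \node[anchor=base] at (1,0.3) {$#2$};
\node[anchor=base] at (2,0.3) {$#3$}; \node[anchor=base] at (3,0.3) {$#4$};
\draw[thick] #5;
\end{tikzpicture}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
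\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Equivalences of LLT polynomials via merging and splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The LLT polynomial $\LL_{\bg}(X;t)$ of a pair of skew partitions depends on the order of the pair. Keating showed that reversing the order only multiplies it by an explicit power of $t$, provided that a sequence of beads determined by $\bg$ has a unique non-crossing matching. In this paper we give a short proof of his theorem. We build the LLT vertex model one face at a time and check that each face preserves an expansion over non-crossing matchings. The argument needs no bijection between path configurations and no count of turns along a curve.
\end{abstract}

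\section{Introduction}

The LLT polynomials of Lascoux, Leclerc, and Thibon \cite{LLT} are symmetric polynomials with a parameter $t$ which reduce to products of skew Schur polynomials at $t=1$. A description by tuples of tableaux was given in \cite{HHLRU}. We work with the coinversion form of \cite{shuffle}, which is the partition function of a model of colored lattice paths \cite{ABW,CGKM}.

Let $\bg=(\beta^{(1)}/\gamma^{(1)},\beta^{(2)}/\gamma^{(2)})$, and let $(\bg)_{swap}$ be the same pair in the opposite order. Keating \cite{K} encodes the boundary condition of the paths by two rows of blue and red beads, and gives a weight $w(a)$ to each arc $a$ of a matching of these beads. The definitions are recalled in Section \ref{sect:LLT}. Our purpose is to give a simple proof of his main theorem.

\begin{thm}[Keating]\label{thm:swap}
Suppose that the beads of $\bg$ have exactly one non-crossing matching $M$. Then, for every $n$,
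\[
\LL_{\bg}(X_n;t)=\Big(\prod_{a\in M}w(a)\Big)\,\LL_{(\bg)_{swap}}(X_n;t).
\]
\end{thm}

Swapping the two shapes inverts every $w(a)$, so this is the one-term case of the following expansion. The advantage of the expansion is that it can be proved by induction on the number of faces.

\begin{thm}\label{thm:expand}
Fix $n$, and fix the number of paths that start and the number that end in each column, but not their colors. To each non-crossing pairing $M$ of the uncolored beads one can assign a polynomial $g_M\in\N[t^{\pm1/2}][X_n]$ so that, for every pair $\bg$ with these numbers,
\[
\LL_{\bg}(X_n;t)=\sum_{M}g_M\prod_{a\in M}w(a)^{1/2}.
\]
The sum is over the non-crossing matchings of the colored beads of $\bg$.
\end{thm}

Theorem \ref{thm:expand} is implicit in \cite{K}. The proof there draws walks through each path configuration and shows that recoloring them is a bijection. It then finds the change in weight from two signed counts of the corners of a walk, one of which requires a long analysis of left and right turns. Danilov and Karzanov \cite{DK1,DK2} had earlier used the same kind of recoloring to show that two quantum minors quasi-commute exactly when a certain matching is unique. More recently, Oh and Yoon \cite{OY} treated a similar recoloring of annular webs with the turning tangent theorem. That theorem can shorten the analysis of turns, but one still needs the walks, the bijection, and both counts. We use none of these.

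Our method is the diagram calculus of Temperley and Lieb \cite{TL}, in which a loop is evaluated by summing over its two orientations \cite{BKW}. The merges and splits are those of web theory \cite{MOY}; see \cite{DKOPT} for a related treatment of dimers. At $t=1$, Theorem \ref{thm:expand} is a form of the expansion of a product of two minors due to Rhoades and Skandera \cite{RS}. Our contribution is the observation that the LLT face weights and Keating's arc weights obey the local rules of this calculus. We check this directly, and use no result from these works.

Section \ref{sect:LLT} contains the definitions. In Section \ref{sect:merge} we factor a face into a merge and a split, and in Section \ref{sect:weight} we prove both theorems. Section \ref{sect:relations}, which is not needed for the proofs, recovers the linear relations for the Catalan family of \cite{K}.

\section{LLT polynomials}\label{sect:LLT}

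Let $\bg=(\beta^{(1)}/\gamma^{(1)},\ldots,\beta^{(k)}/\gamma^{(k)})$ be a tuple of skew partitions. Each shape has a specified number of rows, some of which may be empty. The position $(m,c)$, in row $m$ and column $c$, has \emph{content} $c-m$.

A \emph{triple} consists of a cell $A$ of one shape and two positions $B=(m,c)$ and $C=(m,c+1)$ in a row of a later shape $\beta^{(j)}/\gamma^{(j)}$, such that $\gamma^{(j)}_m\le c\le\beta^{(j)}_m$ and $A$ and $C$ have equal content. Let $T$ be a tuple of semi-standard fillings of the shapes with entries at most $n$. Put $T(B)=0$ or $T(C)=\infty$ when that position lies outside the shape, and let $\coinv(T)$ count the triples with $T(B)\le T(A)\le T(C)$. The \emph{coinversion LLT polynomial} in $X_n=\{x_1,\ldots,x_n\}$ is
\[
\LL_{\bg}(X_n;t)=\sum_T t^{\coinv(T)}\prod_{\text{cells }A}x_{T(A)}.
\]

\subsection{The vertex model}

We recall the translation into paths from \cite[Section 3]{CGKM}. Take a grid of faces with rows $1,\ldots,n$, from bottom to top, and with columns indexed by a large interval of integers. Row $m$ of the $j^{th}$ filling becomes an up-right path of color $j$. It enters the bottom of column $\gamma^{(j)}_m-m+1$ and leaves the top of column $\beta^{(j)}_m-m+1$. A cell with content $d$ and entry $i$ becomes a step from column $d$ to column $d+1$ in row $i$. Strict increase in the columns of a filling says that no two paths of one color share a face.

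For a triple $A,B,C$ with $A$ of content $d$, the path of the row of $B$ and $C$ occupies those faces of column $d$ whose height lies between $T(B)$ and $T(C)$, inclusive. So a path that leaves a face of row $i$ to the right contributes $x_i$, and one factor of $t$ for each larger color in that face.

From now on $k=2$. The first color is blue ($\bl$) and the second is red ($\rd$). Mark each edge of the grid with the set of colors that cross it. A face with row variable $x$ then has weight
\begin{equation}\label{eq:face}
\begin{tikzpicture}[baseline=(current bounding box.center)]
\draw (0,0) rectangle (1,1);
\node[below] at (0.5,0) {$I$}; \node[left] at (0,0.5) {$J$};
\node[above] at (0.5,1) {$K$}; \node[right] at (1,0.5) {$L$};
\node at (0.5,0.5) {$x$};
\end{tikzpicture}
=
\begin{cases}
\sigma_x(K,L) & \text{if } J\cap I=\emptyset \text{ and } J\cup I=K\cup L,\\
0 & \text{otherwise.}
\end{cases}
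\end{equation}
Here $\sigma_x(K,L)=0$ if $K\cap L\neq\emptyset$, and the other values are
\begin{equation}\label{eq:sigma}
\begin{array}{c|cccccc}
K & \text{any} & \emptyset & \emptyset & \emptyset & \{\bl\} & \{\rd\}\\
L & \emptyset & \{\bl\} & \{\rd\} & \{\bl,\rd\} & \{\rd\} & \{\bl\}\\ \hline
\sigma_x(K,L) & 1 & x & x & x^2t & x & xt
\end{array}
\end{equation}

A \emph{word} is a finite sequence of subsets of $\{\bl,\rd\}$, called its \emph{letters}. We read the boundary of the grid as two words, both running from the North-West corner to the South-East corner. The \emph{bottom word} $u$ follows the left and bottom sides, and the \emph{top word} $v$ follows the top and right sides. Let $\ZZ(u,v)$ be the sum, over all markings with this boundary, of the product of the face weights. Then
\[
\LL_{\bg}(X_n;t)=\ZZ(u,v),
\]
where $u$ and $v$ record the endpoints of the paths of $\bg$ and have empty letters on the left and right sides of the grid.

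\subsection{Beads and matchings}

The following notions are those of \cite{K}, stated for an arbitrary pair of words $(u,v)$. A \emph{bead} is a letter of size one. The beads of $u$ form the bottom row and those of $v$ form the top row. The \emph{label} of a bead is the total size of the letters after it in its word, that is, the number of paths to its right. Empty letters have no effect on beads or labels.

Top red beads and bottom blue beads will be called \emph{tails}, and all other beads \emph{heads}. A \emph{matching} is a pairing of all the beads by arcs, each of which joins a tail to a head. Thus an arc joins opposite colors within a row, or equal colors in different rows. A pairing is \emph{non-crossing} if its arcs can be drawn disjointly between the two rows. An arc $a$ whose tail has label $j$ and whose head has label $i$ has weight
\begin{equation}\label{eq:arcweight}
w(a)=
\begin{cases}
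t^{(j-i)/2} & \text{if $a$ joins the two rows,}\\
t^{(j-i+1)/2} & \text{if $a$ lies in one row and its left end is red,}\\
t^{(j-i-1)/2} & \text{if $a$ lies in one row and its left end is blue.}
\end{cases}
\end{equation}
Fractional powers of $t$ are formal, and $w(a)^{1/2}$ is obtained by halving the exponent.

\begin{example}
For $\bg=((2),(1))$ both paths start in column $0$, so the bottom row has no beads. The top row has a red bead with label $1$ followed by a blue bead with label $0$. The only matching is a single arc of weight $t$, and indeed
\[
\LL_{((2),(1))}(X_2;t)=t^2(x_1^3+x_2^3)+(t^2+t)(x_1^2x_2+x_1x_2^2)=t\,\LL_{((1),(2))}(X_2;t).
\]
\end{example}

\section{Merging and splitting}\label{sect:merge}

Let $F(u,v)$ be a function of two words of given lengths, and choose a position in the top word. The \emph{merge} $\mathsf{m}$ and the \emph{split} $\mathsf{s}_x$ at that position are defined by
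\begin{align*}
(\mathsf{m}F)(u,\;v'\,U\,v'')&=\sum_{J\sqcup I=U}F(u,\;v'\,J\,I\,v''),\\
(\mathsf{s}_xF)(u,\;v'\,K\,L\,v'')&=\sigma_x(K,L)\,F(u,\;v'\,(K\cup L)\,v''),
\end{align*}
where $v'$ and $v''$ are the parts of the word before and after the position. Let $\delta(u,v)$ be $1$ if $u=v$ and $0$ otherwise.

\begin{lem}\label{lem:factor}
The function $\ZZ$ is obtained from $\delta$ by a sequence of merges and splits.
\end{lem}
\begin{proof}
Lay down the faces one at a time, row by row from the bottom and from left to right in each row. At every stage a down-right staircase, from the North-West corner to the South-East corner, separates the faces already laid from the rest. Let $F(u,v)$ be the partition function of the faces already laid, with $v$ read along the staircase. At the start the staircase is the left and bottom boundary, so $F=\delta$. At the end $F=\ZZ$. Laying a face replaces two consecutive edges $J,I$ of the staircase by the edges $K,L$, and by \eqref{eq:face} this replaces $F$ by $\mathsf{s}_x\mathsf{m}F$.
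\end{proof}

\section{Tracking the weight}\label{sect:weight}

Number the beads clockwise: first the top row from left to right, then the bottom row from right to left. Two arcs cross exactly when their ends alternate in this order. Let $h(p)$ be the label of the bead $p$, increased by one if $p$ is in the bottom row, and put
\[
e(p,q)=h(p)-h(q)+\sgn(q-p),\qquad\text{so that}\qquad e(q,p)=-e(p,q).
\]
For an arc $a$ with tail $p$ and head $q$, the three cases of \eqref{eq:arcweight} become the single formula
\begin{equation}\label{eq:uniform}
w(a)=t^{e(p,q)/2}.
\end{equation}
Indeed, for an arc within either row, the tail comes first exactly when the left end is red. For an arc between the rows, the extra one in $h$ cancels the sign.

\begin{lem}\label{lem:join}
Let the beads $p$ and $p+1$ be adjacent letters of the top word. If $\{y,p\}$ and $\{p+1,z\}$ are two different arcs of a non-crossing pairing, then
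\[
e(y,p)+e(p+1,z)=e(y,z).
\]
\end{lem}
\begin{proof}
Since $h(p+1)-h(p)=-1$, the claim is that
\[
\sgn(p-y)+\sgn(z-p-1)-1=\sgn(z-y).
\]
The arcs do not cross, so the four beads come in one of three orders, and the identity holds in each:
\[
\begin{array}{c@{\qquad}c@{\qquad}c}
\fourbeads{y}{p}{p{+}1}{z}{(0,0) arc(180:360:0.5) (2,0) arc(180:360:0.5)}
&
\fourbeads{z}{y}{p}{p{+}1}{(0,0) arc(180:360:1.5 and 0.9) (1,0) arc(180:360:0.5)}
&
\fourbeads{p}{p{+}1}{z}{y}{(0,0) arc(180:360:1.5 and 0.9) (1,0) arc(180:360:0.5)}
\\
1+1-1=1, & 1-1-1=-1, & -1+1-1=-1.
\end{array}
\]
\end{proof}

\begin{definition}
A \emph{diagram} $D$ specifies the size of each letter of a bottom word and of a top word, together with a non-crossing pairing of the letters of size one. It does not specify colors. If the letters of $(u,v)$ have these sizes and the arcs of $D$ form a matching of the beads of $(u,v)$, we set
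\[
F_D(u,v)=\prod_{a\in D}w(a)^{1/2}.
\]
Otherwise we set $F_D(u,v)=0$.
\end{definition}

\begin{prop}\label{prop:closed}
A merge or a split takes each $F_D$ to a linear combination of functions $F_{D'}$ with coefficients in $\N[t^{\pm1/2}][x]$.
\end{prop}
\begin{proof}
Both operations trade one letter for two adjacent letters of the same total size, or the reverse. So all beads outside these letters keep their labels and their relative order, and the values of $e$ between them do not change.

For a split, we treat each pair of sizes $(|K|,|L|)$ separately and add the results. For a merge, $D$ prescribes the sizes $(|J|,|I|)$. Only disjoint letters contribute, so we may assume that one size is $0$ or that both are $1$.

If one size is $0$, the operation only inserts or deletes an empty letter. By \eqref{eq:sigma} the result is $F_{D'}$ times $1$, $x$, or $x^2t$, according to the sizes, where $D'$ has the same arcs as $D$.

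If both sizes are $1$, the two letters are top beads $p$ and $p+1$ whose labels differ by one. Only their red-blue and blue-red colorings contribute. By \eqref{eq:arcweight}, an arc joining them has weight $t$ in the first coloring and $t^{-1}$ in the second. There are three cases.

\smallskip
\noindent\emph{Case 1: A split.} The factor $\sigma_x$ is $xt$ for red-blue and $x$ for blue-red. Hence the result is $xt^{1/2}F_{D'}$, where $D'$ has the arcs of $D$ and the new arc $\{p,p+1\}$.

\smallskip
\noindent\emph{Case 2: A merge, where $\{p,p+1\}$ is an arc of $D$.} Adding the two colorings gives $(t^{1/2}+t^{-1/2})F_{D'}$, where $D'$ has the remaining arcs of $D$.

\smallskip
\noindent\emph{Case 3: A merge, where $\{y,p\}$ and $\{p+1,z\}$ are different arcs of $D$.} Form $D'$ by joining these two arcs into one arc $\{y,z\}$. No bead lies between $p$ and $p+1$, so $D'$ is non-crossing. We claim that $\mathsf{m}F_D=F_{D'}$. In each of the two colorings, one of $p,p+1$ is a tail and the other is a head. If $y$ and $z$ are both tails or both heads, both sides therefore vanish. Otherwise exactly one of the two colorings gives each old arc a tail and a head. By \eqref{eq:uniform}, the product of their weights is then the weight of the new arc: this is Lemma \ref{lem:join} if $y$ is a tail, and the same identity multiplied by $-1$ if $y$ is a head.
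\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expand}]
Consider the diagrams in which the two words have the same sequence of sizes and every bead is joined to the bead directly opposite. Such an arc joins a tail to a head exactly when its ends have the same color, and its weight is then $1$. So $\delta$ is the sum of $F_D$ over these diagrams. By Lemma \ref{lem:factor} and Proposition \ref{prop:closed},
\[
\ZZ=\sum_D g_DF_D\qquad\text{for some } g_D\in\N[t^{\pm1/2}][X_n].
\]
Once the sizes of the letters are fixed, a diagram is just a non-crossing pairing of the uncolored beads. Evaluating at the boundary words of $\bg$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:swap}]
Passing from $\bg$ to $(\bg)_{swap}$ keeps all sizes and labels, and exchanges tails with heads. So $M$ is also the only non-crossing matching for $(\bg)_{swap}$, and by \eqref{eq:uniform} the weight of each of its arcs is inverted. Let $W=\prod_{a\in M}w(a)$, computed for $\bg$. Theorem \ref{thm:expand} gives
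\[
\LL_{\bg}(X_n;t)=g_MW^{1/2}\qquad\text{and}\qquad\LL_{(\bg)_{swap}}(X_n;t)=g_MW^{-1/2},
\]
and the first is $W$ times the second.
\end{proof}

\begin{remark}
It is remarked in \cite{K} that Theorem \ref{thm:swap} also holds for swapping the shapes $i$ and $i+1$ of a longer tuple. Our proof covers this case. Fix the paths of all other colors. They multiply the weight \eqref{eq:face} of a face by $t^{c_0+c_1|L|+c_2|K\cup L|}$. Here $c_0$ depends only on the fixed paths, $c_1$ counts the colors larger than $i+1$ in the face, and $c_2$ counts the colors smaller than $i$ that leave it to the right. We absorb this factor, and the power of $x$ from the fixed paths, into the split. It depends on $K$ and $L$ only through their sizes, so Proposition \ref{prop:closed} still holds. Summing over the fixed paths gives both theorems.
\end{remark}

\section{Linear relations}\label{sect:relations}

Fix $2m$ distinct non-negative integers. Color $m$ of them blue and $m$ of them red, list each color in decreasing order, and subtract $(m-1,\ldots,1,0)$ from each list. This gives a family of $\binom{2m}{m}$ pairs of partitions $\bm{\beta}$, whose beads are the balanced colorings of one top row of length $2m$. The number of non-crossing pairings of this row is the Catalan number $C_m$. The second theorem of \cite{K} now follows from Theorem \ref{thm:expand} by a triangularity argument, as it does there.

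\begin{cor}[Keating]
There are $C_m$ polynomials $G_M$, symmetric in $X_n$, such that every $\bm{\beta}$ in this family satisfies
\[
\LL_{\bm{\beta}}(X_n;t)=\sum_M t^{n_M(\bm{\beta})}G_M,\qquad n_M(\bm{\beta})\in\mathbb{Z},
\]
where $M$ runs over the non-crossing matchings of the beads of $\bm{\beta}$.
\end{cor}
\begin{proof}
Let $\bm{\beta}_M$ be the coloring in which the left end of every arc of $M$ is red, and let $G_M$ be the term indexed by $M$ in the expansion of $\LL_{\bm{\beta}_M}$. Theorem \ref{thm:expand} gives the formula, with $t^{n_M(\bm{\beta})}$ equal to the product of $w(a)$ over the arcs of $M$ whose left end is blue in $\bm{\beta}$. The exponent is an integer because each arc encloses an even number of beads.

Let $s(M)$ be the sum of the positions of the left ends of the arcs of $M$. If $M'$ is a non-crossing matching for $\bm{\beta}_M$, then each of its arcs has exactly one red end, so $s(M')\le s(M)$. Equality forces $M'$ and $M$ to have the same left ends, and hence $M'=M$. Thus $G_M$ differs from the symmetric polynomial $\LL_{\bm{\beta}_M}$ by a combination of the $G_{M'}$ with $s(M')<s(M)$. It is therefore symmetric, by induction on $s(M)$.
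\end{proof}

\section{Conclusion}

A face of the two-color LLT vertex model acts on non-crossing matchings by creating an arc, closing a loop, or joining two arcs. Keating's weights are multiplicative when arcs are joined, and his theorem follows by induction on the number of faces. The proof applies to all pairs of skew shapes and any number of variables, and it gives the exact power of $t$. Unlike the proof in \cite{K}, it does not construct a bijection between configurations.

\end{document}
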